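\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{eucal}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\RHom}{\mathbf{R}\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Ker}{\mathsf{Ker}}
\DeclareMathOperator{\depth}{\mathsf{depth}}
\DeclareMathOperator{\grade}{\mathsf{grade}}
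\DeclareMathOperator{\height}{\mathsf{height}}
\DeclareMathOperator{\Kdim}{\mathsf{dim}}
\DeclareMathOperator{\pd}{\mathsf{pd}}
\DeclareMathOperator{\fd}{\mathsf{fd}}
\DeclareMathOperator{\Filt}{\mathsf{Filt}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\vv}{\mathbf{v}}

\title{Direct limits of modules of bounded projective dimension}
\author{Claude}
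\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that, over any left and right noetherian ring, the direct limits of modules of projective dimension at most $k$ form a definable class. In particular, this class is closed under direct limits, which settles a question raised by Hrbek and Le Gros. For each $k\geq 2$, this closure fails over a suitable non-noetherian commutative ring. Over a commutative noetherian ring $R$, we show that the class is closed under extensions if and only if $R_\pp$ satisfies the almost Serre condition $(C_k)$ for all primes $\pp$ of grade at least $k$. It contains all modules of flat dimension at most $k$ if and only if $\depth R_\pp\geq k$ for all primes of height greater than $k$.
\end{abstract}
\maketitle

\section{Introduction}

The Govorov--Lazard Theorem identifies the direct limits of projective modules with the flat modules. It is natural to ask for the corresponding description in higher homological dimension. Write $\Pcal_k$ and $\Fcal_k$ for the classes of modules of projective and flat dimension at most $k$, and $\Pcal_k^{<\aleph_0}$ for those modules in $\Pcal_k$ which have a resolution by finitely generated projectives. There are inclusions
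\[
\varinjlim\Pcal_k^{<\aleph_0}\subseteq\varinjlim\Pcal_k\subseteq\Fcal_k,
\]
and both can be strict over a commutative noetherian local ring \cite[\S 4]{HLG24}.

The smallest of these classes is well understood. By a theorem of Lenzing \cite{Len83}, membership in it is tested by factoring maps from finitely presented modules, and so it is closed under direct limits. Angeleri H\"ugel and Trlifaj \cite{AHT04} proved that it is the left-hand class of a cotorsion pair. Both results depend on the finite presentation of the modules involved. For a class $\Ccal$ of large modules, a direct system of direct systems cannot in general be merged into one, and $\varinjlim\Ccal$ need not be closed under direct limits; see the study by Positselski, P\v{r}\'{\i}hoda and Trlifaj \cite{PPT22}.

Accordingly, the middle class has been understood mainly when it reduces to a simpler one. Over any ring, $\varinjlim\Pcal_1=\varinjlim\Pcal_1^{<\aleph_0}$, and over a commutative domain this class is $\Fcal_1$ \cite{AHT04}. Bazzoni and Herbera \cite{BH09} showed that $\varinjlim\Pcal_k=\varinjlim\Pcal_k^{<\aleph_0}$ whenever $\Pcal_{k-1}$ is of finite type. For a commutative noetherian ring, Hrbek and Le Gros \cite{HLG24} proved that the finite type of $\Pcal_k$ is equivalent to Serre's condition $(S_k)$, and that the equality $\Fcal_k=\varinjlim\Pcal_k^{<\aleph_0}$ is equivalent to the almost Serre condition $(C_{k+1})$. They left aside the weaker equality $\Fcal_k=\varinjlim\Pcal_k$, and pointed out that even the closure of $\varinjlim\Pcal_k$ under direct limits was unknown \cite[\S 4]{HLG24}.

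Our first theorem settles this question. It needs no commutativity, and it shows that Lenzing's criterion remains valid for $\Pcal_k$, whether or not this class is of finite type.

\begin{customthm}{A}\label{main-A}
Let $R$ be a left and right noetherian ring and $k\geq1$. A module $M$ belongs to $\varinjlim\Pcal_k$ if and only if every map from a finitely presented module to $M$ factors through a module in $\Pcal_k$. The class $\varinjlim\Pcal_k$ is definable, that is, closed under direct limits, products and pure submodules.

On the other hand, for each $k\geq2$ there is a commutative ring over which $\varinjlim\Pcal_k$ is not closed under direct limits.
\end{customthm}

To merge direct systems, we embed $M$ in a reduced product of modules from $\Pcal_k$. This presents $M$ as a direct limit of modules whose $k$-th syzygies are flat Mittag-Leffler, and these have enough countably generated submodules in $\Pcal_k$.

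Over a commutative noetherian ring there is a natural candidate for an explicit description. Recall that the grade of an ideal is the maximal length of a regular sequence in it, and put
\[
\Ecal_k=\{M\in\Fcal_k\mid \fd M_\pp<k\text{ for every prime $\pp$ with }\grade\pp<k\}.
\]
This is one of the $\Tor$-orthogonal classes classified by Herbera, Hrbek and Le Gros \cite{HHLG}, and it contains $\varinjlim\Pcal_k$. The theorem of Angeleri H\"ugel and Trlifaj suggests that the two should be equal. This turns out to be false in general, and we determine exactly when it is true.

\begin{customthm}{B}\label{main-B}
Let $R$ be a commutative noetherian ring and $k\geq1$. The following are equivalent:
\begin{itemize}
\item[(i)] $\varinjlim\Pcal_k=\Ecal_k$;
\item[(ii)] $\varinjlim\Pcal_k$ is the left-hand class of a cotorsion pair;
\item[(iii)] $\varinjlim\Pcal_k$ is closed under extensions;
\item[(iv)] $R_\pp$ satisfies $(C_k)$ for every prime $\pp$ with $\grade\pp\geq k$.
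\end{itemize}
\end{customthm}

The obstruction behind (iii)$\Rightarrow$(iv) is detected by a big Cohen--Macaulay module, so this implication relies on the theorems of Hochster and Andr\'e. The implication (iv)$\Rightarrow$(i) leads to the $k$-dimensional Govorov--Lazard Theorem for modules of arbitrary size.

\begin{customthm}{C}\label{main-C}
Let $R$ be a commutative noetherian ring and $k\geq1$. Then $\Fcal_k=\varinjlim\Pcal_k$ if and only if $\depth R_\pp\geq k$ for every prime $\pp$ with $\height\pp>k$.
\end{customthm}

Along the way, we find explicit generators for the cotorsion pair $(\Pcal_k,\Pcal_k^{\perp})$ over every commutative noetherian ring, without assuming $(S_k)$; see Proposition~\ref{generators}.

\section{Preliminaries}

Let $R$ be an associative unital ring. Modules are right modules unless stated otherwise, and $k\geq1$ is a fixed integer. We write $\Pcal_k(R)$ when the ring needs to be specified.

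\subsection{}\label{ss:ML} A short exact sequence is \emph{pure} if it stays exact under $\Hom_R(X,-)$ for all finitely presented $X$, or equivalently, if it is a direct limit of split sequences. Pure sequences are stable under products, direct limits and pullbacks.

A module $F$ is \emph{Mittag-Leffler} if the map $F\otimes_R\prod_jQ_j\to\prod_j(F\otimes_RQ_j)$ is injective for every family $(Q_j)$ of left modules. The flat Mittag-Leffler modules include the projective ones and are closed under pure submodules. Every countable subset of such a module lies in a countably generated pure submodule, and countably generated flat Mittag-Leffler modules are projective \cite[II.2.2]{RG71}.

\subsection{}\label{ss:filt} For a set of modules $\Scal$, let $\Filt(\Scal)^\oplus$ be the class of direct summands of $\Scal$-filtered modules. Let $\Scal^{\perp_1}$ be the class of modules $N$ with $\Ext^1_R(\Scal,N)=0$. If $R\in\Scal$, then $M\in\Filt(\Scal)^\oplus$ if and only if $\Ext_R^1(M,N)=0$ for all $N\in\Scal^{\perp_1}$; see \cite{ET01} and \cite[\S 6]{GT12}. A class closed under extensions and direct limits is closed under filtrations and direct summands.

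The class $\Pcal_k$ is closed under filtrations. Over a noetherian ring, each of its members is filtered by countably generated modules from $\Pcal_k$ \cite[II.3.2.5]{RG71}.

\subsection{}\label{ss:lim} Let $R$ be noetherian. Let $\Ccal$ be a class of finitely generated modules which contains $R$ and is closed under extensions, direct summands and syzygies. By \cite[Theorem 2.3]{AHT04}, a module $M$ is in $\varinjlim\Ccal$ if and only if $\Tor^R_{>0}(M,C)=0$ for every $C$ with $\Tor_{>0}^R(\Ccal,C)=0$.

A countably generated module in $\Fcal_n$ belongs to $\Pcal_{n+1}$ \cite[Corollary 2.23]{GT12}. By a theorem of Positselski \cite{Pos}, every module in $\Fcal_n$ is a direct limit of countably generated modules in $\Fcal_n$. Hence $\Fcal_{k-1}\subseteq\varinjlim\Pcal_k$.

\subsection*{Commutative noetherian rings} In the rest of this section, $R$ is commutative and noetherian.

\subsection{}\label{ss:depth} We write $R_S$ and $R_f$ for the localisations at a multiplicative subset and at an element, and $\kappa(\pp)$ for the residue field of a prime $\pp$. A sequence $\xx=x_1,\dots,x_n$ is \emph{regular} on $M$ if each $x_i$ acts injectively on $M/(x_1,\dots,x_{i-1})M$; we allow $M=\xx M$. A sequence regular on $R_\pp$ is regular on $R_f$ for some $f\notin\pp$. The Koszul complex $K(\xx)$ lives in homological degrees $0,\dots,n$. Its top homology with coefficients in $M$ is $M[\xx]$, the submodule of elements killed by $\xx$.

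We use the standard formulas \cite[\S 1.2]{BH98}
\begin{equation}\label{eq:depth}
\grade I=\min_{\pp\supseteq I}\depth R_\pp,\qquad
\depth R_\pp\leq\depth R_\qq+\Kdim(R/\qq)_\pp\quad(\qq\subseteq\pp).
\end{equation}
The second shows that $\height\pp-\depth R_\pp$ does not decrease as $\pp$ grows.

\subsection{}\label{ss:Rfd} For any module $B$, let $\depth B_\pp=\inf\{i\mid\Ext^i_{R_\pp}(\kappa(\pp),B_\pp)\neq0\}$. If $A$ has finite flat dimension, then \cite[Theorem 2.4]{CFF02} gives
\begin{equation}\label{eq:Rfd}
\Tor_i^R(A,B)=0\quad\text{for } i>\sup\{\depth R_\pp-\depth B_\pp\mid\pp\in\Spec R\}.
\end{equation}
In particular, $\Tor_i^R(A,\kappa(\pp))=0$ for $i>\depth R_\pp$.

For $M\in\Fcal_k$, the functor $\Tor_k^R(M,-)$ is left exact. Since $R/\qq\subseteq\kappa(\qq)$, we have $\fd M_\pp<k$ if and only if $\Tor_k^R(M,\kappa(\qq))=0$ for all $\qq\subseteq\pp$. We put
\[
\sigma(M)=\{\pp\in\Spec R\mid\fd M_\pp=k\}.
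\]
If $M$ is finitely generated, this is the support of $\Ext^k_R(M,R)$. Finally, by a result of Bass \cite[Corollary 5.3]{B62}, there are $R_\pp$-modules of flat dimension $n$ for each $0\leq n<\height\pp$.

\subsection{}\label{ss:bigCM} Every noetherian local ring $(O,\nn)$ has a \emph{balanced big Cohen--Macaulay module}, that is, a module $B\neq\nn B$ on which every system of parameters is regular. See \cite{Hoc75}, \cite{And18} and \cite[Corollary 8.5.3]{BH98}.

\subsection{}\label{ss:Ck} The ring $R$ satisfies Ionescu's condition $(C_k)$ \cite{Ion} if $\depth R_\pp\geq\min\{\height\pp,k\}-1$ for all primes $\pp$. Call a prime $\pp$ \emph{defective} if it violates this inequality, that is, if
\[
\depth R_\pp\leq k-2\quad\text{and}\quad\height\pp\geq\depth R_\pp+2.
\]
If $R$ satisfies $(C_k)$, then $\Fcal_{k-1}=\varinjlim\Pcal_{k-1}^{<\aleph_0}$ by \cite[Theorem B]{HLG24}.

\begin{lemma}\label{defective}
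Let $\mm$ be a prime with $\depth R_\mm\geq k$, and let $\rr$ be maximal among the defective primes contained in $\mm$. Then $\depth R_\pp\geq k-1$ whenever $\rr\subsetneq\pp\subseteq\mm$. Moreover,
\[
\depth R_\rr=k-2,\qquad\height\rr\geq k,\qquad\Kdim(R/\rr)_\mm\geq2.
\]
\end{lemma}
\begin{proof}
A prime $\pp$ with $\rr\subsetneq\pp\subseteq\mm$ satisfies $\height\pp-\depth R_\pp\geq2$ and is not defective. This gives the first claim. The last inequality follows from \eqref{eq:depth}. Applying \eqref{eq:depth} to a prime $\pp\subseteq\mm$ with $\Kdim(R/\rr)_\pp=1$, we get $\depth R_\rr\geq k-2$, and the rest follows.
\end{proof}

\section{Definability of $\protect\varinjlim\Pcal_k$}

This section contains the proof of Theorem~\ref{main-A}. Until the end of Proposition~\ref{definable}, $R$ is a left noetherian ring whose right ideals are countably generated. The latter condition means that submodules of countably generated modules are countably generated. Let $\Mcal_k$ be the class of all pure submodules of products of modules from $\Pcal_k$.

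\begin{lemma}\label{countablesub}
Every countable subset of a module $A\in\Mcal_k$ is contained in a countably generated submodule of $A$ which belongs to $\Pcal_k$.
\end{lemma}
\begin{proof}
We first recall why products of projective modules are flat Mittag-Leffler. As $R$ is left noetherian, the map $R^I\otimes_RQ\to Q^I$ is bijective for finitely generated left modules $Q$. So $R^I$ is flat, and the map is injective for all $Q$. For $Q=\prod_jQ_j$ it factors through $\prod_j(R^I\otimes_RQ_j)$, whence $R^I$ is Mittag-Leffler. Any product of projective modules is a pure submodule of some $R^I$.

Now let $A$ be pure in $\prod_\lambda Z_\lambda$, where $Z_\lambda\in\Pcal_k$. The product of projective resolutions of the $Z_\lambda$ is a resolution $G_\bullet$ of length $k$ by flat Mittag-Leffler modules. By purity, $\Tor_i^R(A,-)$ is a subfunctor of $\Tor_i^R(\prod_\lambda Z_\lambda,-)$ for each $i$. Thus $A\in\Fcal_k$, and $\Tor_k^R(A,-)$ is a subfunctor of $G_k\otimes_R-$. Consequently, the map
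\begin{equation}\label{eq:torML}
\Tor_k^R\Big(A,\prod\nolimits_jQ_j\Big)\to\prod\nolimits_j\Tor_k^R(A,Q_j)
\end{equation}
is injective for every family $(Q_j)$.

Choose an exact sequence
\[
0\to L_k\xrightarrow{d}L_{k-1}\xrightarrow{d}\cdots\xrightarrow{d}L_0\xrightarrow{d}L_{-1}=A\to0
\]
with $L_0,\dots,L_{k-1}$ free. Then $L_k$ is flat. An element of the kernel of $L_k\otimes_R\prod_jQ_j\to\prod_j(L_k\otimes_RQ_j)$ maps to zero in $L_{k-1}\otimes_R\prod_jQ_j$, because $L_{k-1}$ is Mittag-Leffler. It therefore lies in the kernel of \eqref{eq:torML}, and so it is zero. Hence $L_k$ is Mittag-Leffler as well.

By \S\ref{ss:ML}, we can recursively choose chains $L_i^0\subseteq L_i^1\subseteq\cdots$ of countably generated submodules of $L_i$, pure for $i\geq0$, such that $L_{-1}^0$ contains the given subset and
\[
d(L_i^n)\subseteq L_{i-1}^{n+1},\qquad L_i^n\cap\Ker d\subseteq d(L_{i+1}^{n+1}).
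\]
The unions $L_i'=\bigcup_nL_i^n$ form an exact subcomplex. For $i\geq0$, the module $L_i'$ is countably generated and pure in $L_i$, hence projective. So $L'_{-1}\in\Pcal_k$.
\end{proof}

\begin{lemma}\label{merge}
We have $\varinjlim\Mcal_k=\varinjlim\Pcal_k$.
\end{lemma}
\begin{proof}
Clearly $\Pcal_k\subseteq\Mcal_k$. Let $M=\varinjlim(A_i,f_{ji})$ with $A_i\in\Mcal_k$. Consider the pairs $(i,C)$, where $C\in\Pcal_k$ is a countably generated submodule of $A_i$. Put $(i,C)\leq(j,C')$ if $i\leq j$ and $f_{ji}(C)\subseteq C'$. This poset is directed by Lemma~\ref{countablesub}, and the restrictions of the $f_{ji}$ make the modules $C$ into a direct system.

The induced map $\varinjlim_{(i,C)}C\to M$ is surjective by the same lemma. If $c\in C\subseteq A_i$ vanishes in $M$, then $f_{ji}(c)=0$ for some $j\geq i$, and there is a pair $(j,C')\geq(i,C)$. So the map is also injective.
\end{proof}

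The next proof uses the embedding of a direct limit in a reduced product, which is familiar from the model theory of modules \cite[\S 3.3]{Pre09}.

\begin{prop}\label{criterion}
The following are equivalent for a module $M$:
\begin{itemize}
\item[(i)] $M\in\varinjlim\Pcal_k$;
\item[(ii)] there is a pure epimorphism $Z\to M$ with $Z\in\Pcal_k$;
\item[(iii)] every map from a finitely presented module to $M$ factors through a module in $\Pcal_k$.
\end{itemize}
\end{prop}
\begin{proof}
A direct limit is a pure quotient of the direct sum of its terms, so (i) implies (ii). Clearly (ii) implies (iii).

Assume (iii). Write $M=\varinjlim_{i\in I}(M_i,u_{ji})$ with $M_i$ finitely presented, and factor the canonical maps as $M_i\xrightarrow{g_i}Z_i\xrightarrow{h_i}M$ with $Z_i\in\Pcal_k$. Put
\[
\Pi_i=\prod_{j\geq i}Z_j,\qquad\Pi=\varinjlim_{i\in I}\Pi_i,
\]
where the transition maps are the projections. The maps $(g_ju_{ji})_{j\geq i}\colon M_i\to\Pi_i$ are compatible, and so they induce $\gamma\colon M\to\Pi$. The $h_j$ induce a map $\Pi\to\varinjlim_i\prod_{j\geq i}M$. Its composite with $\gamma$ is the direct limit of the diagonal maps $M\to\prod_{j\geq i}M$, which are split monomorphisms. Thus the composite is a pure monomorphism, and so is $\gamma$.

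The canonical map $\Pi_i\to\Pi$ is the direct limit of the split epimorphisms $\Pi_i\to\Pi_j$. Hence $\Pi_i\to\Pi\to\Pi/\gamma(M)$ is a composite of pure epimorphisms, and its kernel $A_i$ belongs to $\Mcal_k$. Direct limits are exact, so $\varinjlim A_i=\gamma(M)\cong M$. Now (i) follows from Lemma~\ref{merge}.
\end{proof}

\begin{prop}\label{definable}
The class $\varinjlim\Pcal_k$ is definable.
\end{prop}
\begin{proof}
Condition (iii) of Proposition~\ref{criterion} passes to direct limits and to pure quotients. By Lemma~\ref{merge}, the class $\varinjlim\Pcal_k$ therefore contains all pure quotients of modules in $\Mcal_k$. A product of pure epimorphisms is a pure epimorphism, so condition (ii) yields closure under products.

Finally, let $M'\subseteq M$ be pure, and let $Z\to M$ be a pure epimorphism with $Z\in\Pcal_k$. The preimage $Z'$ of $M'$ is the kernel of the pure epimorphism $Z\to M/M'$, so $Z'\in\Mcal_k$. The map $Z'\to M'$ is a pullback of $Z\to M$, so it is a pure epimorphism. Hence $M'\in\varinjlim\Pcal_k$.
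\end{proof}

We turn to the counterexample, which is glued from two noetherian rings. Let $k\geq2$, let $\Kbb$ be a field, and let $T=\Kbb[\zz,s,x]$ be a polynomial ring, where $\zz=z_1,\dots,z_{k-1}$. Put
\[
R_0=T[\varepsilon]/(\varepsilon^2,\varepsilon s,\varepsilon z_1),\qquad R_1=T[\delta]/(\delta^2,\delta s).
\]
As $T$-modules, $R_0=T\oplus T/(z_1,s)$ and $R_1=T\oplus T/(s)$.

\begin{lemma}\label{tworings}
\begin{itemize}
\item[(i)] Let $A\in\Pcal_k(R_0)$ and $\bar A=A/\varepsilon A$. Then $s$ acts surjectively on $\bar A[\zz]$.
\item[(ii)] Let $A\in\Pcal_k(R_1)$. If $b\in\bigcap_ns^n(A[\zz])$ and $xb=0$, then $b=0$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) At every prime, the $R_0$-modules $T$ and $T/(z_1,s)$ have depth at least that of $R_0$. By \eqref{eq:Rfd}, we have $A\Lotimes_{R_0}T\cong\bar A$, and the complex
\[
A\Lotimes_{R_0}T/(z_1,s)\cong\bar A\otimes_TK(z_1,s)
\]
has homology only in degree zero. Tensoring with $K(z_2,\dots,z_{k-1})$ gives $H_{k-1}(\zz,s;\bar A)=0$. The claim follows from the exact sequence
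\[
\bar A[\zz]\xrightarrow{s}\bar A[\zz]\to H_{k-1}(\zz,s;\bar A).
\]

(ii) Put $L=R_1/\zz R_1$ and $L_n=L/s^nL$ for $n\geq1$. The element $x$ is regular on all these modules. Let $\rr=(\zz,s,\delta)$. The ring $(R_1)_\rr$ has depth $k-1$, and $L_n$ embeds in $(L_n)_\rr$, which has finite length over it. Hence $\Tor_k^{R_1}(A,L_n)=0$ by \S\ref{ss:Rfd}. So the connecting map
\[
\Tor_k^{R_1}(A,L_n/xL_n)\to\Tor_{k-1}^{R_1}(A,L_n)
\]
is injective.

Since $\zz$ is regular on $R_1$, we identify $A[\zz]$ with $\Tor^{R_1}_{k-1}(A,L)$. As $xb=0$, the element $b$ is the image of some $c\in\Tor_k^{R_1}(A,L/xL)$ under the connecting map. Being divisible by $s^n$, the element $b$ vanishes in $\Tor_{k-1}^{R_1}(A,L_n)$. Therefore $c$ vanishes in $\Tor_k^{R_1}(A,L_n/xL_n)$ for each $n$. If $P_\bullet$ is a projective resolution of $A$ of length $k$, then $\Tor_k^{R_1}(A,-)$ is a subfunctor of $P_k\otimes_{R_1}-$. Thus $c\in\bigcap_ns^n(P_k\otimes_{R_1}L/xL)$. This intersection is zero, because $L/xL=\Kbb[s]\oplus\Kbb[s]/(s)$.
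\end{proof}

\begin{prop}\label{counterexample}
For each $k\geq2$, there is a commutative ring $R$ such that $\varinjlim\Pcal_k(R)$ is not closed under direct limits.
\end{prop}
\begin{proof}
Let $\varphi\colon R_0\to R_1$ be the $T$-algebra map with $\varphi(\varepsilon)=0$, and let $\Lambda$ be an uncountable set. Consider the $T$-algebra
\[
R=\{(\rho,(\rho_\lambda))\in R_0\times R_1^\Lambda\mid\rho_\lambda=\varphi(\rho)\text{ for all but finitely many }\lambda\}.
\]
Let $e_\lambda$ be the idempotent at $\lambda$, and put $e_F=\sum_{\lambda\in F}e_\lambda$ for finite $F\subseteq\Lambda$. Then $Re_\lambda\cong R_1$, and $R/\sum_\lambda Re_\lambda\cong R_0$ is flat over $R$. We view $\varepsilon$ as an element of $R$ with $\varepsilon e_\lambda=0$ for all $\lambda$.

The ring $R_s$ is free over $T_s$, so $\zz$ is regular on it. As $\pd_RR_s\leq1$, the module $G=R_s/\zz R_s$ is in $\Pcal_k(R)$. The sequence $\zz,x$ is regular on $R_1$, so $Z_F=Re_F/(\zz,x)Re_F$ is in $\Pcal_k(R)$ too. It follows that
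\[
M_F=G/xe_FG\cong(1-e_F)G\oplus(Z_F)_s
\]
belongs to $\varinjlim\Pcal_k(R)$. Let $M=\varinjlim_FM_F$, and let $m\in M$ be the image of $1\in G$. Then $\zz m=0$, and for every $\lambda$ we have $xe_\lambda m=0$ and $e_\lambda m\neq0$.

Suppose that $M=\varinjlim A_i$ with $A_i\in\Pcal_k(R)$. Lift $m$ to an element $b\in A_i[\zz]$ for some $i$, and apply Lemma~\ref{tworings}(i) to $A_i\otimes_RR_0$. For each $n$, we obtain $b_n\in A_i$ and a finite set $F_n\subseteq\Lambda$ such that
\[
b-s^nb_n,\ z_1b_n,\ \dots,\ z_{k-1}b_n\ \in\ \varepsilon A_i+e_{F_n}A_i.
\]
Choose $\lambda\notin\bigcup_nF_n$. Then $e_\lambda b=s^ne_\lambda b_n$ and $\zz e_\lambda b_n=0$ for all $n$. Choose $j\geq i$ such that $xe_\lambda b$ vanishes in $A_j$. Lemma~\ref{tworings}(ii), applied to $e_\lambda A_j\in\Pcal_k(R_1)$, shows that $e_\lambda b$ vanishes in $A_j$. This contradicts $e_\lambda m\neq0$.
\end{proof}

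\begin{proof}[Proof of Theorem~\ref{main-A}]
This is the content of Propositions~\ref{criterion}, \ref{definable} and~\ref{counterexample}.
\end{proof}

\begin{rmk}
Over a left and right noetherian ring, every countably generated module $X$ has a $\Pcal_k$-preenvelope. Indeed, map $X$ to the product of the targets of a representative set of maps from $X$ to countably generated modules in $\Pcal_k$. By Lemma~\ref{countablesub}, the image lies in a submodule $C\in\Pcal_k$, and every map from $X$ to a module in $\Pcal_k$ factors through $X\to C$.
\end{rmk}

\section{Generators for $\Pcal_k$ and $\Ecal_k$}

For the rest of the paper, $R$ is a commutative noetherian ring.

\begin{lemma}\label{Ek}
The class $\Ecal_k$ is the left-hand class of a cotorsion pair, and it contains $\varinjlim\Pcal_k$.
\end{lemma}
\begin{proof}
A module $M$ is in $\Ecal_k$ if and only if $\Tor^R_{k+1}(M,-)=0$ and $\Tor^R_k(M,-)$ vanishes on all $R_\pp$-modules with $\grade\pp<k$. Passing to syzygies, we see that $\Ecal_k$ is a $\Tor_1$-orthogonal class. So it is closed under direct limits, and it is a left $\Ext^1$-orthogonal class by character duality.

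Let $A\in\Pcal_k$ and $\grade\pp<k$. Choose $\qq\supseteq\pp$ with $\depth R_\qq<k$, and a free resolution $P_\bullet$ of $A_\qq$ over $R_\qq$ of length $k$. As $\Tor_k^R(A,\kappa(\qq))=0$, the map $P_k\to P_{k-1}$ is injective modulo $\qq$. Its restriction to any finitely generated direct summand is therefore a split monomorphism, so its cokernel is flat. Thus $\fd A_\pp\leq\fd A_\qq<k$.
\end{proof}

Let $\Scal$ be the set of modules $R_S/\xx R_S$, where $S$ is a countable multiplicative subset and $\xx$ is a sequence in $R$ of length less than $k$, possibly empty, which is regular on $R_S$. Modules of this form were used by Bass \cite{B62} to bound the finitistic dimension from below. Put
\[
\Scal'=\Scal\cup\{R/\xx R\},\qquad\Scal''=\Scal\cup\{R_S/\xx R_S\},
\]
where now $\xx$ runs over the sequences of length $k$ which are regular on $R$, and $S$ is again countable. Since $\pd_RR_S\leq1$, we have $\Scal'\subseteq\Pcal_k$ and $\Scal''\subseteq\varinjlim\Pcal_k$.

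The next result is a higher-dimensional analogue of the theorem of Hrbek, Positselski and Sl\'avik that countably generated flat modules are quite flat \cite{HPS}. The idea of combining noetherian induction with countable localisation comes from there.

\begin{prop}\label{generators}
\begin{itemize}
\item[(i)] $\Pcal_k=\Filt(\Scal')^\oplus$.
\item[(ii)] Every countably generated module in $\Ecal_k$ belongs to $\Filt(\Scal'')^\oplus$.
\end{itemize}
\end{prop}
\begin{proof}
Let $M$ be countably generated. For (i), take $M\in\Pcal_k$ and $N\in(\Scal')^{\perp_1}$. For (ii), take $M\in\Ecal_k$ and $N\in(\Scal'')^{\perp_1}$. By \S\ref{ss:filt}, it suffices to show that the bounded complex $X=\RHom_R(M,N)$ lies in $\D^{\leq0}$. Here $\D^{\leq n}$ denotes the complexes with no cohomology above degree $n$.

Let $R_S/\xx R_S$ be one of the relevant generators, with $\xx$ of length $n$. Then $\Ext_R^{>0}(R_S/\xx R_S,N)=0$. Indeed, $\Ext^1$ vanishes by assumption. The higher groups vanish for $n=0$ because $\pd_RR_S\leq1$, and for $n>0$ by induction and the long exact sequence for $x_n$. By self-duality of the Koszul complex,
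\begin{equation}\label{eq:width}
K(\xx)\otimes_R\RHom_R(R_S,N)\in\D^{\leq-n}.
\end{equation}

Suppose that the top nonzero cohomology $H=H^j(X)$ occurs in a degree $j>0$. Let $\pp$ be an ideal maximal with $H\neq\pp H$. Every element outside $\pp$ acts surjectively on $H/\pp H$, so $\pp$ is prime. If $K$ is the Koszul complex on any generating set of $\pp$, then $H^j(K\otimes_RX)=H/\pp H\neq0$.

We choose a sequence $\xx$ of length $n$ in $\pp$. If $\grade\pp\geq k$, let $n=k$ and let $\xx$ be regular on $R$. Otherwise, let $n=\min\{k-1,\depth R_\pp\}$ and let $\xx$ be regular on $R_\pp$. In both cases, $\Tor_i^R(M,\kappa(\pp))=0$ for $i>n$, by \S\ref{ss:Rfd} and Lemma~\ref{Ek}. Take for $K$ the Koszul complex on a generating set of $\pp$ extending $\xx$.

If we are in case (i) and $n=k$, then $K\otimes_RN\in\D^{\leq-k}$ by \eqref{eq:width}. As $\pd M\leq k$, we obtain $K\otimes_RX\cong\RHom_R(M,K\otimes_RN)\in\D^{\leq0}$, a contradiction.

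In the remaining cases, we choose a countable multiplicative subset $S\subseteq R\setminus\pp$ such that $\xx$ is regular on $R_S$ and every $\Tor_i^R(M,R/\pp)_S$ is free over $(R/\pp)_S$. This is possible because a countably generated module over a domain has a free submodule with countably generated torsion quotient. These free modules vanish for $i>n$. Hence for every $(R/\pp)_S$-module $L$,
\[
\RHom_R(M,L)\cong\RHom_{(R/\pp)_S}\big(M\Lotimes_R(R/\pp)_S,L\big)\in\D^{\leq n}.
\]
The cohomology of the bounded complex $N'=K\otimes_R\RHom_R(R_S,N)$ consists of $(R/\pp)_S$-modules, and $N'\in\D^{\leq-n}$ by \eqref{eq:width}. Therefore
\[
\RHom_R(R_S,K\otimes_RX)\cong\RHom_R(M,N')\in\D^{\leq0}.
\]
Since $\pd_RR_S\leq1$, the $j$-th cohomology of this complex surjects onto $\Hom_R(R_S,H/\pp H)$. The latter group is nonzero, because $S$ is countable and $H/\pp H$ is a nonzero $S$-divisible module. This is again a contradiction.
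\end{proof}

We also need a version of \cite[Theorem B]{HLG24} with supports. It can be extracted from the classification in \cite{HHLG}, but there is a short direct proof.

\begin{lemma}\label{supports}
Assume that $R$ satisfies $(C_k)$. Let $W$ be a union of closed sets $V(\xx)$, where each $\xx$ is a regular sequence of length $k$. Then every $M\in\Fcal_k$ with $\sigma(M)\subseteq W$ is a direct limit of modules $Z\in\Pcal_k^{<\aleph_0}$ with $\sigma(Z)\subseteq W$.
\end{lemma}
\begin{proof}
The class $\Ccal$ of such modules $Z$ satisfies the assumptions of \S\ref{ss:lim}. Let $C$ be a module with $\Tor_{>0}^R(\Ccal,C)=0$. By \S\ref{ss:Ck}, also $\Tor^R_{>0}(\Fcal_{k-1},C)=0$.

Suppose that $j>0$ is maximal with $\Tor_j^R(M,C)\neq0$, and let $\pp$ be an associated prime of this module. Then $M_\pp\notin\Fcal_{k-1}$, so $\pp$ contains one of the sequences $\xx$. Thus
\[
H_{j+k}\big(K(\xx)\otimes_RM\Lotimes_RC\big)\cong\Tor_j^R(M,C)[\xx]\neq0.
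\]
But $R/\xx R\in\Ccal$, so $K(\xx)\otimes_RC$ is quasi-isomorphic to $C/\xx C$. The left-hand side is therefore $\Tor^R_{j+k}(M,C/\xx C)$, which is zero.
\end{proof}

\section{Closure under extensions and the condition $(C_k)$}

We now prove Theorem~\ref{main-B}, beginning with the sufficiency of condition (iv).

\begin{prop}\label{sufficient}
If $R_\pp$ satisfies $(C_k)$ for every prime $\pp$ with $\grade\pp\geq k$, then $\varinjlim\Pcal_k=\Ecal_k$.
\end{prop}
\begin{proof}
By Lemma~\ref{Ek}, we must show that each $M\in\Ecal_k$ lies in $\varinjlim\Pcal_k$. We make three reductions, each justified by the definability in Theorem~\ref{main-A}.

First, $M$ is a pure submodule of the product of its localisations at maximal ideals. So we may assume that $M$ is an $R_\mm$-module for a maximal ideal $\mm$. If $\grade\mm<k$, then $M\in\Fcal_{k-1}\subseteq\varinjlim\Pcal_k$. We may thus assume that $\grade\mm\geq k$.

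Second, apply Lemma~\ref{supports} over $R_\mm$, using all sequences of length $k$ in $\mm$ which are regular on $R$. We may then assume that $M\in\Pcal_k^{<\aleph_0}(R_\mm)$, and that the closed set $\sigma(M)\cap\Spec R_\mm$ consists of primes of grade at least $k$ in $R$. The intersection of $\mm$ with the finitely many minimal members of this set has grade at least $k$. So it contains a sequence $\xx$ of length $k$ which is regular on $R$. Then $\fd M_{x_i}<k$ for each $i$, and hence $\sigma(M)\subseteq V(\xx)$.

Third, let $R'$ be the localisation of $R$ at $1+\xx R$. Then $M$ is an $R'$-module. All maximal ideals of $R'$ contain $\xx$, so $R'$ satisfies $(C_k)$. By Lemma~\ref{supports} over $R'$, we may assume that $M\in\Pcal_k^{<\aleph_0}(R')$ and that $\Ext^k_{R'}(M,R')$ is killed by a power of $\xx R$.

These properties spread out. There are $u\in1+\xx R$ and $Z\in\Pcal_k^{<\aleph_0}(R_u)$ such that $Z\otimes_RR'\cong M$ and $E=\Ext^k_{R_u}(Z,R_u)$ is killed by a power of $\xx R$. As $M$ is a localisation of $Z$, it suffices to prove that $\pd_RZ\leq k$. For any $R$-module $N$,
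\[
\RHom_R(Z,N)\cong\RHom_{R_u}(Z,R_u)\Lotimes_{R_u}\RHom_R(R_u,N).
\]
Taking top cohomology gives $\Ext_R^{k+1}(Z,N)\cong E\otimes_{R_u}\Ext^1_R(R_u,N)$. The functor $\Ext_R^1(R_u,-)$ is right exact, and $u$ acts as the identity on $N/\xx N$. Hence
\[
\Ext_R^1(R_u,N)\otimes_RR/\xx R\cong\Ext^1_R(R_u,N/\xx N)=0.
\]
It follows that $\Ext_R^{k+1}(Z,N)=0$.
\end{proof}

For the converse, it helps to keep a model case in mind.

\begin{ex}\label{model}
Let $k=2$ and $R=\Kbb[z,s,x,y,\varepsilon]/(\varepsilon^2,\varepsilon z,\varepsilon s)$. The sequence $x,y$ is regular, while $\rr=(z,s,\varepsilon)$ is an associated prime of height two. The cokernel of
\[
R_s/zR_s\xrightarrow{(x,y)}(R_s/zR_s)^2
\]
belongs to $\Ecal_2$. It is not in $\varinjlim\Pcal_2$, by the argument of Step 5 below with $B_n=\Kbb[s,x,y]/(s^n)$, $e=1$ and $\cc=(z,x,y,\varepsilon)$.
\end{ex}

In general, $\rr$ need not become principal modulo a smaller prime, and the quotient rings involved need not be Cohen--Macaulay. We deal with the first difficulty by adjoining a fraction, and with the second by using a big Cohen--Macaulay module.

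\begin{prop}\label{necessary}
Suppose that $R_\pp$ fails $(C_k)$ for some prime $\pp$ with $\grade\pp\geq k$. Then there is a countably generated module in $\Ecal_k$ which is not in $\varinjlim\Pcal_k$.
\end{prop}
\begin{proof}
Choose a maximal ideal $\mm$ containing the given prime. Then $\depth R_\mm\geq k$ and $\mm$ contains a defective prime; in particular, $k\geq2$. Let $\rr$ be as in Lemma~\ref{defective}.

\medskip
\emph{Step 1: a prime below $\rr$.} By Lemma~\ref{defective} and \eqref{eq:depth}, the ideal $\rr R_\mm$ has grade $k-2$. Choose a sequence $\zz'=z_1,\dots,z_{k-2}$ in $\rr$ which is regular on $R_\mm$. Let $\Delta$ be the set of associated primes of $R/\zz'R$ contained in $\mm$. The ring $R$ has depth $k-2$ at these primes, so none of them strictly contains $\rr$. In particular, $\mm\notin\Delta$.

Choose $z_{k-1}\in\rr$ outside all members of $\Delta\setminus\{\rr\}$, and put $\zz=\zz',z_{k-1}$. Since $\height\rr\geq k$, there is a prime $\qq$ with $\zz R\subseteq\qq\subsetneq\rr$ and $\Kdim(R/\qq)_\rr=1$. The sequence $\zz$ is regular on $R_\qq$, hence on $R_f$ for some $f\notin\qq$. Choose $s\in\rr$ outside $\qq$ and outside all members of $\Delta\setminus\{\rr\}$. Put $g=sf$.

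\medskip
\emph{Step 2: an auxiliary local domain.} Let $D=R/\qq$ and $I=sD_\rr\cap D$. The ideal $I$ is primary to $\rr/\qq$. Choose $a\in R\setminus\rr$ with $aI\subseteq sD$, and put $w=s/a\in D_\rr$. Then
\[
I\subseteq wD[w]\cap D\subseteq sD_\rr\cap D=I,
\]
so $D[w]/wD[w]\cong D/I$. Let $(O,\nn)$ be the localisation of $D[w]$ at the maximal ideal generated by $\mm$ and $w$. This is a noetherian local domain with $O/wO\cong(D/I)_\mm$. By Lemma~\ref{defective}, $\Kdim O\geq3$.

\medskip
\emph{Step 3: two more elements.} We claim that there are $x,y\in\mm$ and $y'\in\nn$ such that
\begin{itemize}
\item[(a)] the ideal $(\zz',y,x)$ of $R$ has grade at least $k$;
\item[(b)] $y\in y'O$, and $g,y',x$ is part of a system of parameters of $O$.
\end{itemize}

Consider the members of $\Delta$, together with those contractions to $R$ of minimal primes of $gO$ which differ from $\mm$. These are finitely many primes strictly contained in $\mm$. Choose $t\in\mm$ outside all of them. The positive powers of $t$ are pairwise distinct modulo each of these primes. For $N\geq1$, put
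\[
y=at^N+s,\qquad y'=t^N+w,
\]
so that $y=ay'$ in $O$. Note that $\nn$ is the only prime of $O$ containing both $\mm$ and $y'$.

Let $\pp\in\Delta$. If $a\in\pp$, then $\pp\neq\rr$, so $s\notin\pp$ and $y\notin\pp$. If $a\notin\pp$, then $y\in\pp$ for at most one $N$. Similarly, a minimal prime of $gO$ never contains $y'$ if it lies over $\mm$, and otherwise it contains $y'$ for at most one $N$. So we can fix $N$ such that $\zz',y$ is regular on $R_\mm$ and $(g,y')O$ has height two. As $\mm$ is maximal, there is $u\in1+\mm$ such that $\zz',y$ is regular on $R_u$.

Now consider the associated primes of $R/(\zz',y)$ and the contractions of the minimal primes of $(g,y')O$. None of them equals $\mm$, because $\depth R_\mm\geq k$ and $\Kdim O\geq3$. We have $\mm=(1-u)R+u\mm$. By the coset form of prime avoidance \cite[Theorem 124]{Kap74}, some $x\in(1-u)+u\mm$ lies outside all these primes.

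Then $(g,y',x)O$ has height three, which gives (b). Since $x\equiv1$ modulo $u$, no prime containing $x$ contains $u$. So $\zz',y,x$ is regular on $R_\pp$ for every prime $\pp$ containing it, which gives (a).

\medskip
\emph{Step 4: test modules.} Let $B$ be a balanced big Cohen--Macaulay $O$-module, and put $B_n=B/w^nB$. We claim that
\begin{equation}\label{eq:vanishing}
\Tor_i^R(A,B_n)=0\quad\text{for all }A\in\Pcal_k,\ i\geq k-1,\ n\geq1.
\end{equation}
As $w$ is regular on $B$, it suffices to treat $n=1$. The module $B_1$ is balanced big Cohen--Macaulay over $(D/I)_\mm$. Let $\pp\subseteq\mm$ be a prime. If $\rr\not\subseteq\pp$, then $(B_1)_\pp=0$. Otherwise, $\pp$ contains a part of a system of parameters of $(D/I)_\mm$ of length $\Kdim(R/\rr)_\pp$. By \eqref{eq:depth},
\[
\depth(B_1)_\pp\geq\Kdim(R/\rr)_\pp\geq\depth R_\pp-(k-2).
\]
Now \eqref{eq:Rfd}, applied over $R_\mm$, proves \eqref{eq:vanishing}.

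Fix $e\in B\setminus\nn B$, and consider the ideal
\[
J=\{\rho\in R\mid\rho e\in(x,y,w^n)B\text{ for all }n\geq1\}.
\]
It contains $\zz$, $x$ and $y$. We show that it contains no power of $g$. By (b), we can extend $y',x$ to a sequence $\vv$ such that $\vv,g$ is a system of parameters of $O$. For any $c$, some power of $w$ lies in $(\vv,g^{c+1})O$. So $g^c\in J$ would give $g^ce\in(\vv,g^{c+1})B$. As $g$ is regular on $B/\vv B$, this forces $e\in(\vv,g)B\subseteq\nn B$, which is false. Therefore there is a prime $\cc\supseteq J$ with $g\notin\cc$.

\medskip
\emph{Step 5: the module.} Consider the complex
\[
X=K(\zz)\otimes_R\big(R\xrightarrow{(x,y)}R^2\big)
\]
of finitely generated free modules in homological degrees $0,\dots,k$. Put $M=H_0(X)_g$, a countably generated $R$-module.

The sequence $\zz$ is regular on $R_g$. So $R$ has depth $k-1$ at each associated prime of $R_g/\zz R_g$, and by (a), none of these primes contains both $x$ and $y$. Hence $X_g$ is a flat resolution of $M$. We have $X_k=R$, and up to sign the entries of $X_k\to X_{k-1}$ are $\zz,x,y$. Thus $\sigma(M)\subseteq V(\zz,x,y)$, and $M\in\Ecal_k$ by (a).

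Suppose that $M\in\varinjlim\Pcal_k$. Then $H_0(X)\to M$ factors through some $A\in\Pcal_k$. Let $P_\bullet$ be a projective resolution of $A$ of length $k$. The factorisation lifts to chain maps
\[
X\xrightarrow{\phi}P_\bullet\xrightarrow{\psi}X_g,
\]
whose composite is homotopic to the localisation map.

Let $\omega$ generate $X_k$. For a suitable basis $\beta_1,\beta_2$ of the summand $K(\zz)_{k-1}\otimes_RR^2$ of $X_{k-1}$, we have
\[
d\omega\equiv x\beta_1+y\beta_2,\qquad d\beta_1\equiv d\beta_2\equiv0\pmod{\zz X}.
\]
Since $\zz B_n=0$, the elements $\phi(\beta_i)\otimes e$ are cycles of degree $k-1$ in $P_\bullet\otimes_RB_n$. By \eqref{eq:vanishing}, they equal $d\eta_i$ for some $\eta_i\in P_k\otimes_RB_n$. Then $\phi(\omega)\otimes e-x\eta_1-y\eta_2$ is a cycle of degree $k$, so it is zero, again by \eqref{eq:vanishing}.

This holds for all $n$. Consequently, every linear form $P_k\to R$ sends $\phi(\omega)$ into $J$. As $P_k$ is projective, $\phi(\omega)\in JP_k\subseteq\cc P_k$. So $\psi\phi\otimes_R\kappa(\cc)$ vanishes in degree $k$. On the other hand, $g\notin\cc$, so this map is homotopic to the identity of $X\otimes_R\kappa(\cc)$. That complex has zero differential and is nonzero in degree $k$, a contradiction.
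\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-B}]
Lemma~\ref{Ek} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is clear. Proposition~\ref{sufficient} is (iv)$\Rightarrow$(i).

Assume (iii). By Theorem~\ref{main-A} and \S\ref{ss:filt}, the class $\varinjlim\Pcal_k$ is closed under filtrations and direct summands. It contains $\Scal''$, so it contains all countably generated modules in $\Ecal_k$ by Proposition~\ref{generators}(ii). Now Proposition~\ref{necessary} yields (iv).
\end{proof}

\begin{rmk}
For a local ring $R$, there are three possibilities. If $\depth R<k$, then $\varinjlim\Pcal_k=\Fcal_{k-1}$. If $R$ satisfies $(C_k)$, then $\varinjlim\Pcal_k=\varinjlim\Pcal_k^{<\aleph_0}$ by Lemmas~\ref{Ek} and~\ref{supports}. In all other cases, $\varinjlim\Pcal_k$ is a definable class which is not closed under extensions, although $\Pcal_k$ is the left-hand class of a complete hereditary cotorsion pair.
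\end{rmk}

\section{A Govorov--Lazard theorem for $\protect\varinjlim\Pcal_k$}

It remains to compare $\Ecal_k$ with $\Fcal_k$.

\begin{lemma}\label{EkFk}
We have $\Ecal_k=\Fcal_k$ if and only if $\depth R_\pp\geq k$ for every prime $\pp$ with $\height\pp>k$.
\end{lemma}
\begin{proof}
Suppose that $\height\pp>k$ and $\depth R_\pp<k$. By \S\ref{ss:Rfd}, there is an $R_\pp$-module of flat dimension $k$. It is not in $\Ecal_k$, since $\grade\pp<k$.

Conversely, assume the depth condition, and let $\grade\pp<k$. Choose $\pp'\supseteq\pp$ with $\depth R_{\pp'}<k$. Then $\height\pp'\leq k$, so $\depth R_\qq<k$ for all $\qq\subseteq\pp'$. By \S\ref{ss:Rfd}, every $M\in\Fcal_k$ satisfies $\fd M_\pp<k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-C}]
If $\Fcal_k=\varinjlim\Pcal_k$, then $\Fcal_k=\Ecal_k$ by Lemma~\ref{Ek}, and Lemma~\ref{EkFk} gives the depth condition.

Conversely, assume the depth condition. By Lemma~\ref{EkFk} and Proposition~\ref{sufficient}, it suffices to show that no prime of grade at least $k$ contains a defective prime. Otherwise, Lemma~\ref{defective} provides primes $\rr\subsetneq\pp$ with $\depth R_\rr=k-2$, $\height\rr\geq k$ and $\Kdim(R/\rr)_\pp=1$. Then $\height\pp>k$, while $\depth R_\pp\leq k-1$ by \eqref{eq:depth}. This contradicts the assumption.
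\end{proof}

\begin{rmk}
We can now decide when each inclusion in the chain
\[
\varinjlim\Pcal_k^{<\aleph_0}\subseteq\varinjlim\Pcal_k\subseteq\Ecal_k\subseteq\Fcal_k
\]
is an equality. The second and third are covered by Theorem~\ref{main-B} and Lemma~\ref{EkFk}. The first is an equality if and only if $R$ satisfies $(C_k)$. Sufficiency follows from Lemma~\ref{supports}. For necessity, let $\rr$ be defective. By \S\ref{ss:Rfd}, there is an $R_\rr$-module of flat dimension $\depth R_\rr+1\leq k-1$. It lies in $\varinjlim\Pcal_k$ by \S\ref{ss:lim}, but not in $\varinjlim\Pcal_k^{<\aleph_0}$, by the Auslander--Buchsbaum formula over $R_\rr$.
\end{rmk}

\end{document}
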